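\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\prob{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\Qb{\overline{\mathbb{Q}}}

\title{Two-Hop Interference Networks: Diversity-Multiplexing Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a two-hop interference network, $K$ sources reach their own
destinations through a layer of $L$ relays, and every node has one
antenna. Interference alignment gives the degrees of freedom of these
networks for almost all channel gains, but does not say how fast the
outage probability decays. This paper determines the
diversity-multiplexing tradeoff (DMT) of the $2\times2\times2$ network
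under quasi-static Rayleigh fading with global channel knowledge. It
is $2(1-\max\{r_1,r_2\})$, which is the cut-set bound. Relay selection
extends the result to $L(1-\max\{r_1,r_2\})$ for every $L\ge2$. For
the $K\times K\times K$ network with opportunistic rate allocation,
the DMT is shown to be $K-r$ for sum multiplexing gains
$K-1\le r\le K$, again the cut-set bound. The proofs switch
opportunistically among alignment modes that share their links, and
bound the probability that all modes fail by conditioning on one link
at a time.
\end{abstract}

\section{Introduction}

A layer of relays can do more than extend range: it can make the
signals of interfering users cancel over the air. Amplify-and-forward
relays achieve this for $K$ pairs when there are $K(K-1)+1$ of
them~\cite{RW}. Gou, Jafar, Wang, Jeon and Chung~\cite{Gou} showed
that two relays suffice for two pairs, by combining cancellation with
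alignment. Shomorony and Avestimehr~\cite{SA14} proved that $K$ relays
give $K$ pairs one degree of freedom each. Lattice schemes for the
two-pair network appear in~\cite{HC}.

Much less is known about the reliability of these networks. The
diversity-multiplexing tradeoff (DMT)~\cite{ZT} has been studied for
one flow over several hops~\cite{YB,PLY}, and for two flows over one
hop, where channel knowledge at the transmitters yields
$\min\{1-r,3(1-2r)\}$~\cite{AL,SJJ}. For constant gains, the results
of~\cite{Gou,SA14} rest on real interference alignment~\cite{Mot} and
hold for almost all gains, with no rate of decay for the exceptions.
Quantitative exceptional sets have been obtained for some single-hop
channels~\cite{NM,OEN}. To our knowledge the DMT of the
$2\times2\times2$ network has remained open. Serving one pair at a
time gives $2(1-2r)$ at multiplexing gain $r$ per pair, whereas the
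cut-set bound is $2(1-r)$.

Two difficulties stand between these curves.
\begin{enumerate}
\item The network can fail while every cut is strong. Deleting any
one of its eight links reduces the degrees of freedom from two to
one~\cite{SA13}, although both hops keep full rank. A partial fade of
a single link must therefore be handled without waste.
\item Alignment is sensitive to arithmetic. A fixed constellation
collapses when a ratio of gains is close to an algebraic number. Every
alternative constellation uses the same links, so their failures are
dependent.
\end{enumerate}

Our starting point is the method of Abouelseoud and
Nosratinia~\cite{AN} for opportunistic relay networks. They let a
network choose among modes that share links, so that it fails only
when all modes do, and they obtain the diversity by adding the
exponents of successive conditional probabilities. Their modes bring
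one stream to each receiver. We use the same principle with modes in
which all streams overlap, and we condition on links rather than on
modes. Each link then contributes an exponent, called its depth, that
measures fading and arithmetic degeneracy together. The task becomes
that of finding a mode whose loss of rate is paid for by the depths.
The results are the following.
\begin{itemize}
\item The DMT of the $2\times2\times2$ network equals the cut-set
bound for all pairs of multiplexing gains.
\item With two pairs and any $L\ge2$ relays, selecting two relays
attains the cut-set bound.
\item For the $K\times K\times K$ network, the opportunistic
(sum-rate) DMT equals that of a $K\times K$ MIMO channel for
$K-1\le r\le K$. We do not determine the rest of this curve, nor the
fixed-rate DMT for $K\ge3$.
\end{itemize}

Several ingredients are borrowed. The alternating cancellation pattern
of Section~\ref{sec:two} is from~\cite{Gou}. Relays that decode integer
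combinations and remodulate them are from~\cite{NG,SA14}, and the
pairing of a channel state with one that undoes it is
from~\cite{JCJ}. Signal levels, monomial constellations and many-digit
inputs come from~\cite{ADT}, \cite{Mot} and~\cite{WSV}, respectively.

Section~\ref{sec:model} gives the model and Section~\ref{sec:basic}
the two general tools. Section~\ref{sec:two} treats two pairs,
Section~\ref{sec:K} treats $K$ pairs, and Section~\ref{sec:concl}
concludes. The longer proofs are in the appendices.

\section{System Model}
\label{sec:model}

Source $k\in\{1,\dots,K\}$ has a message for destination $k$. In each
channel use, relay $j\in\{1,\dots,L\}$ and destination $k$ receive
\begin{equation}
y_j=\sqrt\rho\sum_{i=1}^K f_{ji}x_i+\zeta_j,\qquad
z_k=\sqrt\rho\sum_{j=1}^L g_{kj}x'_j+\zeta'_k .
\end{equation}
Here $x_i$ and $x'_j$ are the source and relay inputs, and the noises
are independent $\mathcal{CN}(0,1)$. As in~\cite{Gou,SA14}, the relays
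are causal and full duplex, they do not hear one another, and there
are no direct links. Every codeword has average power at most one.

The entries of $F=(f_{ji})$ and $G=(g_{kj})$ are independent
$\mathcal{CN}(0,1)$. They stay fixed during transmission and are known
to all nodes. Write $H=(F,G)$, and let $\mathcal C(H,\rho)$ be the
capacity region of the network with these fixed gains. Following the
usual convention when the transmitters know the channel~\cite{SJJ}, an
outage occurs when the required rates cannot be delivered.

\begin{definition}
The \emph{DMT} is the exponent $d(r_1,\dots,r_K)$ in
\[
\prob\big((r_1,\dots,r_K)\log\rho\notin\mathcal C(H,\rho)\big)
\doteq\rho^{-d(r_1,\dots,r_K)} .
\]
The \emph{opportunistic DMT} $d_\Sigma(r)$ is the exponent of the
probability that the sum capacity is below $r\log\rho$.
\end{definition}

In the second notion, as in~\cite{AN}, the share of each pair may
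depend on the channel. We write $P\doteq\rho^{-d}$ when
$\log P/\log\rho\to-d$, and $P\mathrel{\dot\le}\rho^{-d}$ when the
upper limit is at most $-d$. The field of algebraic numbers is $\Qb$.

\section{Basic Results for DMT Analysis}
\label{sec:basic}

\subsection{Depths and the Chain Rule}

Magnitudes of the gains do not suffice to describe an alignment
scheme. We need the exponential orders of all polynomials in the gains
at once, and an ultrafilter is a convenient way to make these limits
exist.

Fix a nonprincipal ultrafilter on the positive integers. ``For most
$\nu$'' means on a set in the ultrafilter, and limits in $\nu$ are
taken along it. Given $\rho_\nu\to\infty$, the exponential order of a
complex sequence $z=(z_\nu)$ is
\begin{equation}
w(z)=-\lim_\nu\frac{\log|z_\nu|^2}{\log\rho_\nu}.
\end{equation}
Let $\FF$ be the ring of sequences with $w>-\infty$, modulo those with
$w=\infty$. This is the complex form of Robinson's asymptotic
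field~\cite{Lux}. It is a field, and it is algebraically closed, as
one sees by taking roots term by term. It contains $\CC$, with $w=0$
on nonzero constants. Moreover $w(zz')=w(z)+w(z')$ and
$w(z+z')\ge\min\{w(z),w(z')\}$, with equality when $w(z)\ne w(z')$.

A \emph{channel sequence} is a sequence $(H_\nu,\rho_\nu)$ with
$\rho_\nu\to\infty$ in which every gain has $w\ge0$. Number the gains
$h_1,\dots,h_{2KL}$ in any fixed way and regard them as elements of
$\FF$. Let $\AA_e$ be the algebraic closure of $\QQ(h_1,\dots,h_e)$ in
$\FF$, so that $\AA_0=\Qb$.

\begin{definition}
The \emph{depth} of $h_e$ is
$\tau_e=\sup_{\alpha\in\AA_{e-1}}w(h_e-\alpha)$. The \emph{cost} of
the channel sequence is $\sum_e\tau_e$.
\end{definition}

Taking $\alpha=0$ gives $\tau_e\ge w(h_e)\ge0$. If the cost is finite,
the gains are algebraically independent. The next lemma is the
link-by-link form of the conditioning argument in~\cite[Lemma~1]{AN}.

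\begin{lemma}
\label{lem:chain}
Let $D>0$, and let $\mathcal O(\rho)$ be a set of realizations $H$ for
each $\rho$. If every channel sequence with
$H_\nu\in\mathcal O(\rho_\nu)$ for all $\nu$ has cost greater than
$D$, then $\prob(\mathcal O(\rho))\mathrel{\dot\le}\rho^{-D}$.
\end{lemma}

\begin{proof}
Take rationals $t_e\ge0$ with $\sum_e t_e\ge D$, and integer
polynomials $\Pi_e$ in $e$ variables. Consider the event that,
whenever $t_e>0$, the polynomial $\Pi_e(h_1,\dots,h_{e-1},\cdot)$ is
nonzero and has a root within distance $\rho^{-t_e/2}$ of $h_e$. Given
the earlier gains, the $e$th condition confines $h_e$ to at most
$\deg\Pi_e$ discs, so its conditional probability is at most
$(\deg\Pi_e)\rho^{-t_e}$. The event therefore has probability
$O(\rho^{-D})$. There are countably many such events; call them
$\mathcal E_1,\mathcal E_2,\dots$. The event $\mathcal E_0$ that some
$|h_e|$ exceeds $\log\rho$ also has probability $O(\rho^{-D})$.

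It suffices to find $\nu$ such that
$\mathcal O(\rho)\subset\mathcal E_0\cup\dots\cup\mathcal E_\nu$ for
all $\rho\ge\nu$. If there is none, pick $\rho_\nu\ge\nu$ and
$H_\nu\in\mathcal O(\rho_\nu)$ outside this union for every $\nu$.
This is a channel sequence, so its cost exceeds $D$. Hence there are
rationals $t_e\ge0$ with $\sum_e t_e\ge D$, and
$\alpha_e\in\AA_{e-1}$ with $w(h_e-\alpha_e)>t_e$ whenever $t_e>0$.
Each $\alpha_e$ is a root of some $\Pi_e(h_1,\dots,h_{e-1},\cdot)$
whose leading coefficient is nonzero in $\FF$. Factoring this
polynomial at each index $\nu$ shows that the distance from
$\alpha_{e,\nu}$ to its nearest root has order $w=\infty$. Thus
$H_\nu$ lies in one fixed $\mathcal E_m$ for most $\nu$. But $H_\nu$
avoids $\mathcal E_m$ for all $\nu\ge m$, a contradiction.
\end{proof}

\subsection{Linear Modes}

A channel sequence \emph{supports} $(r_1,\dots,r_K)$ if, for every
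$\epsilon>0$, the rates $(r_k-\epsilon)^+\log\rho_\nu$ are jointly
achievable for most $\nu$. The set of supported tuples is closed, and
it is convex by time sharing.

For $v\in\FF^B$, let $w(v)$ be the smallest order of its coordinates.
For a finite-dimensional $\Qb$-subspace $R\subset\FF^B$, put
$R^t=\{v\in R:w(v)\ge t\}$. The values of $t$ at which $\dim R^t$
drops, counted with multiplicity, are the \emph{levels} of $R$. Level
$0$ is full power and level $1$ is the noise floor. We call $R$
\emph{$\theta$-resolvable} if
\begin{equation}
\label{eq:res}
\theta\dim(R^t/R^1)<1-t\quad\text{for every level $t<1$ of $R$.}
\end{equation}
Subspaces of a $\theta$-resolvable space are $\theta$-resolvable.

\begin{definition}
A \emph{linear mode} of weight $\theta>0$ gives each transmitter $i$
of a hop a finite-dimensional $\Qb$-subspace $V_i\subset\FF^B$ on
which $w\ge0$; the integer $B$ may depend on the hop. If the hop has
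gains $h_{ji}$ and inputs $v_i\in V_i$, the signal of receiver $j$ is
$\sum_i h_{ji}v_i$, which lies in $R_j=\sum_i h_{ji}V_i$. Its
\emph{observation} is the class of this signal modulo $R_j^1$. We
require the following.
\begin{enumerate}
\item The space $R_j$ of each relay is $\theta$-resolvable, and the
relay's input is a $\Qb$-linear function of its observation.
\item Destination $k$ has a $\theta$-resolvable subspace
$S_k\subset R_k$. The class of its signal modulo $S_k^1$ determines
the input of source $k$, whatever the other sources send.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:mode}
A channel sequence that has such a mode supports
$r_k=\theta\big(\dim V_k-\dim(R_k/S_k)\big)$, where $V_k$ is the space
of source $k$ and $R_k$ is that of destination $k$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:mode}.
\end{proof}

\section{The Two-Pair Network}
\label{sec:two}

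\begin{theorem}
\label{thm:two}
For $K=2$, $L\ge2$ and $0<r_1,r_2<1$,
\begin{equation}
d(r_1,r_2)=L\big(1-\max\{r_1,r_2\}\big).
\end{equation}
In particular, the $2\times2\times2$ network has $d(r,r)=2(1-r)$.
\end{theorem}

\subsection{DMT Upper Bound}

The rate of source $k$ is at most $\log(1+\rho\sum_j|f_{jk}|^2)$. This
is below $r_k\log\rho$ with probability $\doteq\rho^{-L(1-r_k)}$,
which gives the upper bound.

\subsection{Achievable DMT}

We first work with two relays. For a hop with $2\times2$ matrix
$h=(h_{ji})$, whose entries have finite depths, define
\[
v_{ji}=w(h_{ji}),\qquad \chi=\frac{h_{11}h_{22}}{h_{12}h_{21}} .
\]
Put $\tau(h)=\sup_{\alpha\in\Qb\setminus\{0\}}w(\chi-\alpha)$ if
$w(\chi)=0$, and $\tau(h)=0$ otherwise. The quantity
\begin{equation}
c(h)=v_{11}+v_{12}+v_{21}+v_{22}+\tau(h)
\end{equation}
is unchanged when transmitters or receivers are relabeled. It
satisfies
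\begin{equation}
\label{eq:cost}
c(h)\le\text{the sum of the depths of the four entries of $h$.}
\end{equation}
Indeed, each depth is at least the corresponding $v_{ji}$. Suppose
also that $w(\chi)=0$, and let $h_e$ be the last of the four entries
in the numbering. The value of this entry that would make
$\chi=\alpha$ lies in $\AA_{e-1}$, and its difference from $h_e$ has
order $w(h_e)+w(\chi-\alpha)$. Hence $\tau_e\ge w(h_e)+\tau(h)$.

The next lemma turns any such hop into a chain with some missing
connections, and counts them.

\begin{lemma}
\label{lem:hop}
Let $\gamma>0$ be small. For all large $n$, the hop has transmit
spaces, with $(1/n)$-resolvable receive spaces, that implement
\begin{equation}
\label{eq:chain}
o_m=\beta_m u_m+\alpha_m u_{m-1},\qquad m=1,\dots,2n,
\end{equation}
where $\alpha_m,\beta_m\in\{0,1\}$ and $u_0=0$. Transmitter $1$ maps
the inputs $u_m\in\Qb$ with odd $m$ linearly into its space, and the
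$o_m$ with odd $m$ are linear functions of the observation of receiver
$1$. The even indices belong in the same way to transmitter $2$ and
receiver $2$.

Call an even $m$ \emph{defective} if $\beta_m=0$, and an odd $m$
\emph{defective} if $\beta_m\alpha_m\alpha_{m+1}=0$. At most
$n(v_{22}+O(\gamma))$ even indices and at most
$n(c(h)-v_{22}+O(\gamma))$ odd indices are defective.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:hop}.
\end{proof}

Two such chains in series give a mode in which one pair has priority.
That pair pays only for the fading on one path of its choice, and the
other pair pays for everything else.

\begin{lemma}
\label{lem:priority}
Let $K=L=2$, $A=c(F)+c(G)$ and $p=w(f_{22})+w(g_{22})$. Then the
channel sequence supports $(1-A+p,\;1-p)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:hop} to both hops with the same $n$, and use
primes for the second hop. Call $m$ \emph{active} if it is defective
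in neither hop. The sources send symbols $s_m$ at the active indices
and set all other $s_m$ to zero. The relay that obtains $o_m$ sends
$u'_m=(-1)^m o_m$. By~\eqref{eq:chain},
\begin{equation}
(-1)^m o'_m=\beta'_m\beta_m s_m
+(\beta'_m\alpha_m-\alpha'_m\beta_{m-1})s_{m-1}
-\alpha'_m\alpha_{m-1}s_{m-2}.
\end{equation}
Let $m$ be active, so that $\beta_m=\beta'_m=1$. If $m-1$ is inactive,
then $s_{m-1}=0$. If $m-1$ is active, then $\beta_{m-1}=1$, and
$\alpha_m=\alpha'_m=1$ because one of $m-1$ and $m$ is odd. In both
cases the middle term vanishes. Since $s_m$ and $s_{m-2}$ belong to
the same pair, each destination recovers its symbols in increasing
order of $m$.

This is a linear mode of weight $1/n$ with $S_k=R_k$. At least
$n(1-p-O(\gamma))$ even indices and $n(1-A+p-O(\gamma))$ odd indices
are active. Apply Lemma~\ref{lem:mode} and let $\gamma\to0$.
\end{proof}

\subsection{Mode Selection}

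We now complete the proof of Theorem~\ref{thm:two}. Let
$r=\max\{r_1,r_2\}$ and $0<D<L(1-r)$, and consider a channel sequence
of cost at most $D$.

For each relay, add the depths of its four links. These $L$ sums total
at most $D$. Keep the two relays with the smallest sums and silence
the others. By~\eqref{eq:cost}, the remaining network has
$A\le 2D/L$.

For pair $k$, let $p_k$ be the smaller of the two values of
$w(f_{jk})+w(g_{kj})$. The two values add up to at most $A$, so
$p_k\le A/2$. Give priority to pair $k$ through the relay that attains
$p_k$. After relabeling, Lemma~\ref{lem:priority} shows that both
\[
(1-p_1,\;1-A+p_1)\qquad\text{and}\qquad(1-A+p_2,\;1-p_2)
\]
are supported. These points have coordinate sum $2-A$ and lie weakly
on opposite sides of the diagonal. Time sharing therefore supports
$(1-A/2,\,1-A/2)$, and
\[
1-A/2\ge1-D/L>r .
\]
So the sequence is out of outage for most $\nu$. By
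Lemma~\ref{lem:chain}, the outage probability is
$\mathrel{\dot\le}\rho^{-D}$. Letting $D\to L(1-r)$ proves the theorem.
\hfill$\square$

\begin{remark}
The upper bound also holds when the relays are merged into one node
with $L$ antennas and the other pair is absent. Neither the separation
of the relays nor the interference costs any diversity.
\end{remark}

\section{The $K$-Pair Network}
\label{sec:K}

\begin{theorem}
\label{thm:K}
For $L=K$ and $K-1\le r\le K$, the opportunistic DMT is
\begin{equation}
d_\Sigma(r)=K-r .
\end{equation}
\end{theorem}

\subsection{DMT Upper Bound}

The sum rate is at most $\log\det(I+K\rho FF^\dagger)$. The outage
exponent of this expression is the piecewise linear curve through the
points $(k,(K-k)^2)$~\cite{ZT}. It equals $K-r$ on $[K-1,K]$.

\subsection{Achievable DMT}

With $K\ge3$ a hop has several cross-ratios, which can be close to
satisfying arbitrary algebraic relations. The following lemma handles
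all cases together. It provides signal spaces that fill a window of
levels evenly, and that a gain widens by no more than its depth.

\begin{lemma}
\label{lem:window}
Suppose the gains $h_e$ of a $K\times K$ hop have finite depths
$\tau_e$, and let $\gamma>0$. There is an integer $N_0$ such that, for
every multiple $N$ of $N_0$, there are finite-dimensional
$\Qb$-subspaces $M(s)\subset R(s)\subset\FF$, increasing in $s\ge0$,
with these properties:
\begin{enumerate}
\item $h_eM(s)\subset R(s+\tau_e)$;
\item $\dim M(s)\ge N(s-\gamma)$;
\item all levels of $R(s)$ lie in $[0,s]$, and for $0\le t\le s$ at
most $(1+\gamma)N(s-t+\gamma)$ of them lie in $[t,s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:window}.
\end{proof}

\begin{lemma}
\label{lem:K}
Let $L=K$ and let the cost be finite. Let $a_k$ be the largest depth
among the links leaving source $k$, and $b_k$ the largest among the
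links entering destination $k$. Then the channel sequence supports
$r_k=1-a_k-b_k$, $k=1,\dots,K$.
\end{lemma}

\begin{proof}
Fix a small $\gamma$. Apply Lemma~\ref{lem:window} to both hops with a
common $N$, using primes for the second hop. Put $s=1-2\gamma$ and
$\theta=1/((1+\gamma)N)$. By property~3, both $R(s)$ and $R'(s)$ are
$\theta$-resolvable and have no level at or beyond $1$.

\emph{Signal spaces.} Every relay transmits from $T=M'(s)$. Let
$\ell=\dim T$, so that $\ell\ge N(s-\gamma)$. Source $k$ uses a
subspace $V_k\subset M(s-a_k)$ of dimension
$\min\{\ell,\dim M(s-a_k)\}$, or $V_k=0$ if $a_k>s$. Thus
$\dim V_k\ge N(1-a_k-3\gamma)$. By property~1, the signal
$y_j=\sum_i f_{ji}v_i$ of relay $j$ lies in $R(s)$, so the relay
observes it exactly.

\emph{Paired states.} Let $\mathcal A$ be the $\Qb$-subalgebra of
$\FF$ generated by the entries of $F$, by $1/\det F$, and by the
$V_k$. Let $\mathcal A'$ be generated by the entries of $G$, by
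$1/\det G$, and by $T$. These are coordinate rings of irreducible
varieties $\mathcal X$ and $\mathcal X'$ over $\Qb$. The entries of
$F$ are algebraically independent, and so are those of $G$. Hence the
maps $P\mapsto F(P)$ and $P'\mapsto G(P')^{-1}$ to $\mathrm{GL}_K$ are
dominant. Under these maps, the image of any nonempty Zariski-open set
contains a dense open set. Consequently, any two nonempty open subsets
of $\mathcal X$ and $\mathcal X'$ contain points $P$ and $P'$ with
\begin{equation}
\label{eq:pair}
G(P')F(P)=I .
\end{equation}

Choose $\ell$ such pairs $(P_l,P'_l)$ in turn. At each step, in each
$V_k$ take a nonzero element that vanishes at the points already
chosen, if one exists, and require it not to vanish at $P_l$. Do the
same for $T$ and $P'_l$. These are nonempty open conditions, and each
lowers the dimension of the corresponding kernel by one. At the end,
evaluation at $P_1,\dots,P_\ell$ is injective on every $V_k$, and
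evaluation at $P'_1,\dots,P'_\ell$ is a bijection from $T$ to
$\Qb^\ell$.

\emph{Relaying.} Relay $j$ sends the unique $v'_j\in T$ with
$v'_j(P'_l)=y_j(P_l)$ for all $l$. This is a linear function of $y_j$.
By~\eqref{eq:pair}, the signal $z_k=\sum_j g_{kj}v'_j$ satisfies
\[
z_k(P'_l)=\sum_{j,i}g_{kj}(P'_l)f_{ji}(P_l)v_i(P_l)=v_k(P_l),
\]
so $z_k$ determines $v_k$. The space $R_k$ of destination $k$ lies in
$R'(s+b_k)$. Take $S_k=R_k\cap R'(s)$, which is $\theta$-resolvable
and has $S_k^1=0$. By properties~2 and~3,
\[
\dim(R_k/S_k)\le(1+\gamma)N(s+b_k+\gamma)-N(s-\gamma)
=N\big(b_k+O(\gamma)\big).
\]
Apply Lemma~\ref{lem:mode} and let $\gamma\to0$.
\end{proof}

To finish the proof of Theorem~\ref{thm:K}, let $r<K$ and $0<D<K-r$.
If the cost is at most $D$, then $\sum_k(a_k+b_k)\le D$.
Lemma~\ref{lem:K} then gives a sum multiplexing gain of at least
$K-D>r$, and Lemma~\ref{lem:chain} gives outage probability
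$\mathrel{\dot\le}\rho^{-D}$. Now let $D\to K-r$. At $r=K$ the upper
bound already gives exponent zero. \hfill$\square$

\begin{remark}
The same argument with $D<1-r$ shows that all $K$ pairs can be served
at a fixed multiplexing gain $r<1$ with diversity at least $1-r$. The
cut-set bound for this case is $K(1-r)$. For $K=2$ the gap was closed
by Lemma~\ref{lem:priority}, which moves a loss from one pair to the
other. We have no such mode for $K\ge3$.
\end{remark}

\section{Conclusion}
\label{sec:concl}

The DMT of the two-pair, two-hop interference network has been
determined for every number $L\ge2$ of relays, and it equals the
cut-set bound. For $K$ pairs and $K$ relays, the cut-set bound is met
on the last segment of the opportunistic DMT. In both cases,
conditioning link by link assigns an exponent to each degeneracy of
the channel, and a mode chosen for the realization loses no more sum
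rate than the total of these exponents. The results are asymptotic and
assume exact channel knowledge; the compactness step gives no bound on
the SNR at which they take hold. The fixed-rate DMT for $K\ge3$ and
the opportunistic DMT for $r<K-1$ remain open.

\appendices

\section{From Linear Modes to Achievable Rates}
\label{app:mode}

\emph{Rational scalars.} Choose bases for the spaces of the mode. Its
linear maps, including those by which the destinations recover their
inputs, are defined over some number field. After enlarging that
field, so are the finitely many subspaces $R_j^t$ and $S_k^t$. Take
the spans of the bases over this field and view them as $\QQ$-spaces.
Every dimension is multiplied by the degree of the field, and we divide
$\theta$ by that degree. Neither~\eqref{eq:res} nor the claimed rates
change. We may thus assume that the mode is linear over $\QQ$.

Let $q$ be a large prime dividing no denominator in its matrices, and
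put $J=\lfloor\theta\log\rho/\log q\rfloor$. Below, $c_0$ is a
constant independent of $q$, and $o(1)$ refers to the limit in $\nu$
with $q$ fixed.

\emph{Modulation.} In one channel use, transmitter $i$ holds $J$ digit
vectors in $\{0,\dots,q-1\}^{\dim V_i}$. They are the coordinates of
elements $v_{i,1},\dots,v_{i,J}\in V_i$. Fix representing sequences
for the basis vectors, so that these elements become vectors in
$\CC^B$. The transmitter sends
\[
\kappa\sum_{m=1}^J\omega_m^{\mathsf T}v_{i,m},
\]
where the $\omega_m\in\CC^B$ are common to the hop and have entries of
magnitude at most $\log\rho$. Since $w\ge0$ on $V_i$, some
$\kappa=\rho^{-o(1)}$ meets the power constraint.

\emph{Detection.} Consider a receiver with space $R$. Let $S=R$ for a
relay and $S=S_k$ for destination $k$. Suppose the receiver is told
its $J$ signals modulo $S$, which for a relay is no information. Let
$\bar y_m$ be the projection of the $m$th signal along $R^1$ onto a
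fixed complement. The noiseless output differs from the nominal value
\[
\sqrt\rho\,\kappa\sum_m\omega_m^{\mathsf T}\bar y_m
\]
by at most $\rho^{o(1)}$, because the discarded terms have order at
least $1$ and $J=O(\log\rho)$.

Take two inputs with the same side information but different
$(\bar y_m)$. The smallest order among the differences of the
$\bar y_m$ is a level $t<1$ of $S$. For a given $t$ there are at most
$(c_0q)^{J\dim(S^t/S^1)}$ such sequences of differences. Draw the
entries of the $\omega_m$ independently from $\mathcal{CN}(0,1)$. The
difference of the two nominal values is then Gaussian with variance at
least $\rho^{1-t-o(1)}$. By the union bound, the probability that some
such difference has squared magnitude below $\rho^\epsilon$ is at most
\[
\sum_t\rho^{\,\theta\dim(S^t/S^1)(1+\log c_0/\log q)
-(1-t)+\epsilon+o(1)} .
\]
By~\eqref{eq:res}, this tends to zero when $\epsilon>0$ is small and
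$q$ is large. The bound on the entries of $\omega_m$ also holds with
probability tending to one. Fix $\omega_m$ that work for all receivers
of the hop. Minimum-distance detection then finds $(\bar y_m)$ with
vanishing error probability. Together with the side information, this
gives each signal modulo $S\cap R^1=S^1$.

\emph{Rates.} Each relay reduces the coordinates of its $J$
observations modulo $q$, applies its linear map modulo $q$, and sends
the resulting digits in the next channel use. The matrix identity
expressing that destination $k$ recovers the input of source $k$
remains true modulo $q$. So, given its side information, the
destination recovers the digits of source $k$ with vanishing error
probability.

The side information takes at most $(c_0q)^{J\dim(R_k/S_k)}$ values.
For independent uniform digits, Fano's inequality shows that the
mutual information between the digits of source $k$ and the output of
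destination $k$ alone is at least
\[
(1-o(1))J\dim V_k\log q-J\dim(R_k/S_k)\log(c_0q)-1 .
\]
Each pair sees a memoryless channel, so independent random codes
achieve these rates simultaneously. Letting $q\to\infty$ proves
Lemma~\ref{lem:mode}.

\section{The Chain Structure of a $2\times2$ Hop}
\label{app:hop}

\emph{Slots.} Choose integers $k_{ji}\ge0$ with
$|k_{ji}-nv_{ji}|\le3$. If $w(\chi)=0$, arrange that
$k_{11}+k_{22}=k_{12}+k_{21}$: round $nv_{12}$ and $nv_{21}$ up, round
$nv_{11}$ down, and solve for $k_{22}$.

Give each transmitter and each receiver $n$ slots, numbered
$0,\dots,n-1$. Join slot $k$ of transmitter $i$ to slot $k+k_{ji}$ of
receiver $j$ by an \emph{edge of type $ji$} whenever $k+k_{ji}<n$. To
\emph{idle} a transmit slot is to delete its edges and send nothing in
it. Idle every transmit slot that is joined to a receive slot numbered
$(1-5\gamma)n$ or higher. This affects $O(\gamma n)$ slots.

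Each component of the graph follows the cyclic pattern
\begin{equation}
\label{eq:pattern}
\text{receiver }1,\quad\text{transmitter }1,\quad
\text{receiver }2,\quad\text{transmitter }2,
\end{equation}
and one full turn changes the slot number by
$\pm(k_{11}+k_{22}-k_{12}-k_{21})$. If $w(\chi)\ne0$, this shift has
magnitude at least $n|w(\chi)|/2$ for large $n$. The components are
then paths whose length is bounded independently of $n$. If
$w(\chi)=0$, the components are $4$-cycles and paths of at most four
slots.

We assign an element of $\FF$ to each transmit slot that is not idle.
The input of the slot is multiplied by this element. Each path, and
each group of cycles defined below, uses its own coordinate of $\FF^B$.

\emph{Paths.} Give one transmit slot of the path, say slot $k$, an
element of order $k/n+2\gamma$. Extend the assignment along the path
by the alignment rule: if slots of transmitters $1$ and $2$, with
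elements $e$ and $e'$, share a slot of receiver $j$, then
$h_{j1}e=h_{j2}e'$. The \emph{direction} of a slot of receiver $j$ is
$h_{ji}e$, where $e$ belongs to a neighboring slot of transmitter $i$.

Rounding errors accumulate over a bounded number of steps. So for
large $n$, every transmit slot $k$ gets an element of order in
$[k/n+\gamma,\,k/n+3\gamma]$. It follows that the direction of receive
slot $k$ has order at most $k/n+4\gamma$. It also follows that, when
$k+k_{ji}\ge n$, slot $k$ of transmitter $i$ reaches receiver $j$ with
order at least $1$ and does not affect the observation. If a path has
several slots at one receiver, then $w(\chi)\ne0$, and their
directions differ by nonzero powers of $\chi$ and have distinct
orders.

\emph{Cycles.} Now let $w(\chi)=0$, and put $\tau=\tau(h)$ and
$\sigma=\max\{1,\lceil n\tau\rceil\}$. Index the $4$-cycles by their
slots at transmitter $2$. These indices form an interval. Split it
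into at most $\sigma$ groups of the form $\{k_0+l\sigma:0\le l<m\}$.

Within a group, move the edge of type $21$ in the $l$th cycle so that
it ends at the receiver-$2$ slot of the next cycle. Idle the
transmitter-$1$ slot of the last cycle. The group becomes a path.
Choose $e_0$ of order $k_0/n+2\gamma$. In the $l$th cycle, assign
$e_l=\chi^{-l}e_0$ to transmitter $2$ and $h_{12}e_l/h_{11}$ to
transmitter $1$. All these elements have nonnegative order, since
$k_0+k_{12}-k_{11}\ge0$. The alignment rule holds, because
$h_{21}h_{12}e_l/h_{11}=h_{22}e_{l+1}$.

The directions at receiver $j$ span $h_{j2}e_0$ times the polynomials
of degree less than $m$ in $\chi^{-1}$. This space has the levels
\[
w(h_{j2}e_0)+l\tau,\qquad 0\le l<m .
\]
For $\tau=0$ this holds because every linear factor has order zero.
For $\tau>0$, exactly one $\alpha\in\Qb$ has $w(\chi-\alpha)>0$, and
the powers of $\chi^{-1}-\alpha^{-1}$ form a basis with orders
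$l\tau$. Since $\tau\le\sigma/n$, the $l$th level is at most
$k/n+4\gamma$, where $k=k_0+l\sigma+k_{j2}$ is the number of the $l$th
receive slot.

\emph{Resolvability.} We have shown that, at each receiver, the levels
of the span of the directions can be matched one-to-one with the slots
that have edges. The level matched to slot $k$ is at most
$k/n+4\gamma$, which is less than $1-\gamma$. The directions are
therefore independent modulo elements of order at least $1$. So the
observation yields, for each slot, the sum of the inputs of its
neighbors. For any level $t<1$, the number of levels in $[t,1)$ is at
most $n(1-\gamma-t)+1$. This is less than $n(1-t)$ once $n>1/\gamma$,
which is~\eqref{eq:res} with $\theta=1/n$.

\emph{Ordering.} The graph is now a union of paths. The edges of each
type form a partial matching between two sets of $n$ slots. Complete
each matching with dummy edges. This produces cycles that
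follow~\eqref{eq:pattern}, each containing a dummy edge. If two cycles
contain dummy edges of the same type, exchanging the endpoints of
those edges merges the cycles. We may thus assume that there are at
most four cycles.

Cut each cycle at an edge of type $12$, idle the transmit slot of that
edge, and concatenate the pieces. Name the slots in order
\[
o_1,\;u_1,\;o_2,\;u_2,\;\dots,\;o_{2n},\;u_{2n}.
\]
Every remaining true edge joins neighbors in this list, which
gives~\eqref{eq:chain}.

An even index is defective when its transmit slot has no true edge of
type $22$. There are at most $k_{22}+O(\gamma n)$ such slots. An odd
index is defective when its transmit slot lacks a true edge of type
$11$ or $21$, or its receive slot lacks one of type $12$. Each group
of cycles adds one such index, through its idle slot. So there are at
most $k_{11}+k_{21}+k_{12}+n\tau(h)+O(\gamma n)$ of them. This proves
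Lemma~\ref{lem:hop}.

\section{Signal Spaces for a $K\times K$ Hop}
\label{app:window}

We expand each gain as a power series that stops at its depth, build
the spaces from these series, and carry them back to $\FF$.

\emph{Two valued fields.} Let $\KK$ be the field of Hahn series
$\sum_{t\in\mathbb R}c_tx^t$, with complex coefficients and
well-ordered support. Let $w$ denote the least exponent of a series.
The field $\KK$ is algebraically closed, and every nested family of
balls $\{y:w(y-a)\ge t\}$ in it has a common point~\cite{Poo}.

Countable nested families in $\FF$ have a common point as well. To see
this, let the balls have centers $a_i$ and parameters $t_i$, and let
$y_m$ lie in the first $m$ of them. Let $U_m$ be the set of $\nu\ge m$
such that $|y_{m,\nu}-a_{i,\nu}|^2\le\rho_\nu^{-t_i+1/m}$ for all
$i\le m$. Each $U_m$ is in the ultrafilter. Define $y_\nu=y_{m,\nu}$
for the largest $m$ with $\nu\in U_m$, and $y_\nu=0$ if there is none.
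Then $y$ lies in every ball.

\emph{Extension step.} The following argument goes back to
Kaplansky~\cite{Kap}. Let $\AA$ be a countable algebraically closed
subfield of one of $\FF$ and $\KK$, and let $\iota$ embed it in the
other, preserving $w$. Let $z\notin\AA$ and
$\tau=\sup_{\alpha\in\AA}w(z-\alpha)$. We claim that $\iota$ extends
to the algebraic closure of $\AA(z)$, preserving $w$. If the target is
$\KK$ and $\tau<\infty$, we claim further that $\iota(z)$ can be taken
to have no exponent above $\tau$.

The balls $\{y:w(y-\iota\alpha)\ge w(z-\alpha)\}$, $\alpha\in\AA$, are
nested. Let $p$ be a common point. If $\tau=\infty$, put $\hat z=p$.
Otherwise put $\hat z=p+c\,e$, where $w(e)=\tau$ and $c\in\CC$. When
the target is $\KK$, take $e=x^\tau$ and first delete from $p$ all
terms of exponent at least $\tau$. In each case $\hat z$ lies in all
the balls. For each $\alpha$, at most one $c$ gives
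$w(\hat z-\iota\alpha)>\tau$. Choose $c$ outside this countable set.

Then $w(\hat z-\iota\alpha)=w(z-\alpha)$ for every $\alpha$. This is
clear if $w(z-\alpha)=\tau$. If not, take $\beta\in\AA$ with
$w(z-\beta)>w(z-\alpha)$. We have
\[
w(\iota\alpha-\iota\beta)=w(z-\alpha)<w(\hat z-\iota\beta),
\]
and the equality follows. Polynomials over $\AA$ split into linear
factors, so $z\mapsto\hat z$ extends $\iota$ to $\AA(z)$ and preserves
$w$. All extensions of a valuation to an algebraic closure are
conjugate~\cite[Ch.~3]{EP}, so $\iota$ extends further as claimed.

Start from the identity on $\Qb$ and apply this step to the gains of
the hop in their numbered order. Omitting the gains of the other hop
can only lower the depths. We obtain series $\hat h_e\in\KK$ supported
in $[0,\tau_e]$.

\emph{Cutting the series.} Let $Z$ be the union of their supports. It
is bounded and well ordered, so its closure is compact and countable.
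Cover the $l$th point of the closure by an open interval of length
$\lambda_l$, where $\sum_l\sqrt{\lambda_l}\le\gamma/(2K^2)$, and pass
to a finite subcover. This partitions $Z$ into finitely many nonempty
sets $Z_l$, with $Z_l$ of diameter at most $\lambda_l$.

Choose $\xi\le\min\{\gamma,\min_l\lambda_l\}$ with $1/\xi$ an integer.
Put $X=x^\xi$ and $n_l=\lfloor\min Z_l/\xi\rfloor$. Splitting each
series along the partition gives
\begin{equation}
\label{eq:split}
\hat h_e=\sum_l X^{n_l}u_{el},\qquad
\operatorname{supp}u_{el}\subset[0,2\lambda_l].
\end{equation}

Let $m_l=\lceil\lambda_l^{-1/2}\rceil$. Let $W$ be the span over
$\Qb(X)$ of the monomials in the $u_{el}$ that have degree less than
$m_l$ in each $u_{el}$. Every such monomial is supported in
$[0,\gamma]$, because $K^2\sum_l2\lambda_l(m_l-1)\le\gamma$. Put
$W^+=W+\sum_{e,l}u_{el}W$. By~\eqref{eq:split},
$\hat h_eW\subset W^+$.

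Let $\delta$ and $\delta^+$ be the dimensions of $W$ and $W^+$ over
$\Qb(X)$. For $u=u_{el}$ we can write
$W=W_0+uW_0+\dots+u^{m_l-1}W_0$, where $W_0$ is spanned by the
monomials not involving $u$. The successive increments in dimension of
such sums do not increase, since multiplication by $u$ maps each
successive quotient onto the next. Hence
$\dim(W+uW)\le(1+1/m_l)\delta$. Summing over $e$ and $l$ gives
\[
\delta^+\le(1+\gamma)\delta .
\]

Set $N_0=\delta/\xi$. To obtain a multiple $N=mN_0$, take $\mu\in\CC$
transcendental over the field generated by $\Qb$ and the countably
many coefficients of the $u_{el}$. Replace $W$ by
$W+\mu W+\dots+\mu^{m-1}W$, and do the same for $W^+$. This multiplies
$\delta$ and $\delta^+$ by $m$ and preserves the properties above. We
may therefore assume that $N=\delta/\xi$.

\emph{The spaces.} Let $M(s)$ and $R(s)$ consist of the elements of
$W$ and of $W^+$, respectively, that are supported in $[0,s]$.
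Property~1 holds because supports add under multiplication.

For property~2, choose a basis $b_1,\dots,b_\delta$ of $W$ among the
monomials. The elements $X^kb_a$ with $0\le k\xi\le s-\gamma$ lie in
$M(s)$ and are independent over $\Qb$. There are at least
$N(s-\gamma)$ of them.

For property~3, the nonzero elements of $R(s)$ clearly have order in
$[0,s]$. Suppose $v_1,\dots,v_a\in W^+$ have order at least $t$ and
are $\Qb$-independent modulo elements of order at least $t+\xi$. Then
they are independent over $\Qb(X)$. Otherwise there would be a
relation $\sum_ip_i(X)v_i=0$ with polynomials not all divisible by
$X$, and it would give $w(\sum_ip_i(0)v_i)\ge t+\xi$. So each interval
$[t,t+\xi)$ contains at most $\delta^+$ levels. The number of levels
in $[t,s]$ is therefore at most
\[
\delta^+\Big(\frac{s-t}{\xi}+1\Big)\le(1+\gamma)N(s-t+\gamma).
\]
In particular, $R(s)$ is finite dimensional.

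Finally, apply the extension step to $\iota^{-1}$, adjoining $X$,
$\mu$ and the finitely many $u_{el}$ one at a time. The resulting
embedding into $\FF$ fixes $\Qb$, preserves $w$, and sends $\hat h_e$
to $h_e$. The images of $M(s)$ and $R(s)$ satisfy
Lemma~\ref{lem:window}.

\end{document}
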